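\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noend]{algpseudocode}
\usepackage{xspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\e}{\mathrm{e}}
\newcommand{\load}{\mathsf{load}}
\newcommand{\core}{\mathsf{core}}
\newcommand{\ALG}{\textnormal{\textsc{Cta}}\xspace}
\newcommand{\RTA}{\textnormal{\textsc{Rta}}\xspace}
\newcommand{\OPT}{\textnormal{\textsc{Opt}}\xspace}
\newcommand{\DET}{\textnormal{\textsc{Det}}\xspace}
\newcommand{\FF}{\textnormal{\textsc{FirstFit}}\xspace}

\title{The Exact Deterministic Competitive Ratio\\ of Online Multiple Knapsack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the proportional online multiple knapsack problem, items arrive one by one,
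and each must be discarded or put for good into one of $n$ unit-capacity bins.
The aim is to maximize the total packed size. Bienkowski, Pacut and Piecuch
[ICALP 2020] placed the best deterministic competitive ratio between $R-O(1/n)$
and $R-1/(52n)$, where $R=1/(1+\ln 2)$.

We determine this ratio exactly for every $n\ge 2$, by giving an algorithm and
a matching adversary. The ratio is defined by a simple recurrence. It equals
$1/2$ for $n\le 4$, exceeds $1/2$ for $n\ge 5$, and behaves as
$R-1/(2n)+O(1/n^2)$. We also lower the upper bound for randomized algorithms,
due to Cygan et al.\ [TOCS 2016], from $R$ to $R-1/(100n)$.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

The \emph{multiple knapsack} problem asks for the most profitable set of items
that can be packed into $n$ bins of capacity $1$. In its \emph{online} version,
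items are revealed one at a time. Before it sees the next item, an algorithm
must reject the current one or assign it to a bin, and neither decision can be
revised. An algorithm is \emph{$\alpha$-competitive} if on every input it gains
at least $\alpha$ times as much as the offline optimum \OPT. For a randomized
algorithm, the input is fixed in advance and we take the expected gain.

\paragraph{Proportional case.}
We study the case in which the profit of an item is its size. With one bin,
deterministic algorithms are not competitive~\cite{MV95}, and the best
randomized ratio is $1/2$~\cite{BKKR14}. For $n\ge2$, Cygan, Je\.z and
Sgall~\cite{CJS16} proved that \FF is $1/2$-competitive and that even
randomized algorithms cannot exceed
\[
  R=1/(1+\ln 2)\approx 0.5906 .
\]
The work closest to ours is by Bienkowski, Pacut and Piecuch~\cite{BPP20}. Their
deterministic \textsc{Rising Threshold Algorithm} (\RTA) is
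$(R-O(1/n))$-competitive, with an unspecified constant. The full version of
their paper bounds all deterministic algorithms by $R-1/(52n)$, and by $1/2$
when $n=2$. To our knowledge, these bounds have not been improved since. They
identify the limit of the optimal ratio, but not its value for any $n\ge3$.

\paragraph{Other variants.}
Some relation between profits and sizes is necessary: when all profits are
equal, no constant competitive ratio is possible~\cite{BFLN01}. The objective
that counts only the most profitable bin is treated in~\cite{CJS16}.

\subsection{Our results}

We find the optimal deterministic ratio for every number of bins. For $c>0$, let
\begin{equation}\label{eq:rec}
  F_0(c)=0,\qquad t_j(c)=\max\{1/2,\;F_{j-1}(c)/c\},\qquad
  F_j(c)=F_{j-1}(c)+t_j(c).
\end{equation}
For $n\ge2$, let $c_n$ be the unique solution of
\begin{equation}\label{eq:cn}
  F_{n-1}(c)+1/2=c .
\end{equation}
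Our main result (Theorem~\ref{thm:main}) is that \emph{for every $n\ge2$, the
best competitive ratio of a deterministic algorithm is exactly $r_n=c_n/n$}.
These numbers satisfy
\[
  R-\frac1{2n}\;<\;r_n\;\le\;R-\frac1{2n}+O\Big(\frac1{n^2}\Big).
\]
In particular, \FF is optimal for two, three and four bins, and for no larger
number. For every $n\ge5$, our algorithm is strictly better than both \FF and
\RTA. A sharper analysis of \RTA could not close this gap, as its ratio is at
most $R\,\e^{-1/(Rn)}=R-1/n+O(1/n^2)$ (Lemma~\ref{lem:rta}).
Table~\ref{tab:values} gives some values.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccccccc}
$n$ & 4 & 5 & 6 & 7 & 10 & 20 & 100\\\hline
\FF and \RTA (at most) & 0.5 & 0.5 & 0.5 & 0.5 & 0.5 & 0.5427 & 0.5807\\
optimal ratio $r_n$ & 0.5 & 0.5162 & 0.5229 & 0.5314 & 0.5466 & 0.5670 & 0.5857\\
bound $R-1/(52n)$ & 0.5858 & 0.5868 & 0.5874 & 0.5879 & 0.5887 & 0.5897 & 0.5904
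\end{tabular}
\caption{The optimal deterministic ratio compared with earlier results.}
\label{tab:values}
\end{table}

We also show that no randomized algorithm has a ratio above $R-1/(100n)$
(Theorem~\ref{thm:rand}). Thus, $R$ is not attainable for any finite $n$, and the
optimal randomized ratio is $R-\Theta(1/n)$. We do not determine the constant in
this last expression; our bounds place it between $1/100$ and $1/2$.

\subsection{Related work}

Better ratios are possible if packed items may be removed later. This model was
studied for one bin by Iwama and Taketomi~\cite{IT02}, and for many bins by Cygan
et al.~\cite{CJS16} and Balogh et al.~\cite{BDEJ22}. Ma, Simchi-Levi and
Zhao~\cite{MSZ19} analyzed static threshold policies for proportional profits,
including a generalization to an assignment problem with several knapsacks.

Acceptance thresholds that grow exponentially with the used capacity are a
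standard tool. They appear, for example, in the knapsack algorithm of Zhou,
Chakrabarty and Lukose~\cite{ZCL08} and, in a discrete form similar
to~\eqref{eq:rec}, in the $k$-search algorithms of Lorenz, Panagiotou and
Steger~\cite{LPS09}.

\subsection{Algorithmic challenges and ideas}

Call an item \emph{large} if its size exceeds $1/2$, and \emph{small} otherwise.
Suppose that we aim at the ratio $r=c/n$ and that only large items arrive. An
algorithm whose gain is $F$ can afford to reject items smaller than $F/c$. This
gives the thresholds $t_j$ of~\eqref{eq:rec}, which are the discrete counterpart
of the rising threshold of~\cite{BPP20}.

One might expect the optimal $c$ to solve $F_n(c)=c$. However, when a single bin
remains, the adversary may offer items of size exactly $1/2$. They fit with no
large item, yet \OPT packs them perfectly, so the algorithm must spend its last
bin on one of them. This explains~\eqref{eq:cn}. Our task is to show that small
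items can cause no further loss at all. In particular, we cannot set aside a few
poorly filled bins, as an asymptotic analysis would.

Our first idea is to let small items raise the threshold. An accepted small item
$y$ adds $y$ to our gain and at most $y$ to that of \OPT. We record the surplus
$(1-r)y$ as \emph{credit}, and the threshold is proportional to the credit. A
unit of credit collected early is worth about a unit of gain on later large
items. A large item at the lowest threshold brings $1/2$ of gain and $1/2$ of
credit. Hence, a bin of small items is equally useful once its load reaches
$\beta=1/(2-r)$.

A bin of small items may have load barely above $1/2$, which is too little to be
useful and too much to admit a large item. Our second idea is to let small items
take a bin above $1/2$ only when the \emph{total} size of small items pays $\beta$
for each such bin. Otherwise, we put some load aside in a \emph{spare} bin, where
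it waits for a large item. Leaving room for future large items is an old idea in
bin packing~\cite{Yao80}, and it underlies the marked items of~\cite{BPP20}. Here,
one inequality takes the place of their size classes and marking function.

If all spare bins receive large items, then the credit argument goes through
without any loss. If some spare bin does not, then all large items were fairly
big or share their bins, and we bound the total load directly.

\subsection{Preliminaries}

We identify an item with its size, a number in $(0,1]$. The total size of the
items in a bin $b$ is $\load(b)$. A non-empty bin is \emph{light} if its load is
at most $1/2$, and \emph{heavy} otherwise. The \emph{gain} of an algorithm on an
input $\sigma$ is the final total load of its bins. Unlike in~\cite{BPP20}, it is
not divided by $n$, so $\OPT(\sigma)\le n$.

\subsection{The target load}

The function $F_{n-1}$ is positive, continuous and non-increasing in $c$,
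so~\eqref{eq:cn} indeed has a unique solution. For a fixed $c$, write
$k=\lceil c\rceil$ and $q=1+1/c$. Induction on~\eqref{eq:rec} gives
\begin{equation}\label{eq:closed}
  t_1=\dots=t_k=\frac12,\qquad
  t_{k+i}=\frac{k}{2c}\,q^{i-1}\quad(i\ge1),\qquad
  F_{k+i}=\frac k2\,q^{i}\quad(i\ge0).
\end{equation}
For $c=c_n$ and $j\le n-1$, we have $F_{j-1}<c$, and hence $t_j<1$.

\begin{lemma}\label{lem:cn}
The numbers $c_n$ have the following properties.
\begin{enumerate}
\item $c_n=n/2$ for $n\in\{2,3,4\}$, and $c_n>n/2$ for $n\ge5$.
\item $c_n\le(3n-2)/5$ for $n\ge4$.
\item $Rn-1/2<c_n\le Rn-1/2+O(1/n)$.
\end{enumerate}
\end{lemma}

In Sections~\ref{sec:alg}--\ref{sec:large2}, we fix $n\ge4$ and set
\[
  c=c_n,\qquad r=c/n,\qquad \beta=1/(2-r),\qquad d=\beta-2/3 .
\]
By Lemma~\ref{lem:cn}, $1/2\le r\le(3n-2)/(5n)$, and therefore
\begin{equation}\label{eq:params}
  k\le n-1,\qquad \frac23\le\beta<\frac57,\qquad
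  0\le d\le\frac{n-4}{3(7n+2)} .
\end{equation}

\subsection{Roadmap of the proof}

Section~\ref{sec:alg} defines the algorithm. We then consider the three ways in
which a run can end.
\begin{itemize}
\item If some bin is still empty, we compare the gain with \OPT using the credit
  (Section~\ref{sec:large1}).
\item If no bin is empty and a spare bin remains, we show that the gain is at
  least $(3n-2)/5$ (Section~\ref{sec:small}).
\item If there are neither empty nor spare bins, we show that the gain is at
  least $c$ (Section~\ref{sec:large2}).
\end{itemize}
Section~\ref{sec:final} puts the cases together. The calculations behind
Lemmas~\ref{lem:cn} and~\ref{lem:tech} are in Section~\ref{sec:proofs}, and the
adversarial strategies are in Appendix~\ref{sec:upper}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Credit Threshold Algorithm}\label{sec:alg}

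The \textsc{Credit Threshold Algorithm} (\ALG) terminates when the input ends or
as soon as no bin is empty; in the latter case, it rejects all remaining items.
It keeps the total size $W$ of the accepted small items and a \emph{credit} $K$,
both initially zero. Its \emph{threshold} is
\[
  \tau=\max\{1/2,\;K/c\}.
\]
Non-empty bins have the following roles.
\begin{itemize}
\item A heavy bin is an \emph{$L$-bin} if it contains a large item, and an
  \emph{$S$-bin} otherwise. The number of $S$-bins is $h$.
\item At most one light bin is \emph{active}. We denote it by $A$ and its load by
  $a$. If there is no active bin, then $a=0$.
\item The other light bins are \emph{spare}. They form a list $P_1,\dots,P_g$,
  and their loads are $p_1,\dots,p_g$.
\end{itemize}
A bin that becomes heavy stops being active or spare. The remaining spare bins
keep their order and are renumbered. In the rules below, all quantities refer to
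the moment before the current item is processed.

\paragraph{Large items.}
A large item $x$ is accepted if and only if $x\ge\tau$, and then $K$ grows by
$\tau$. \ALG tries the bins $A,P_g,P_{g-1},\dots,P_1$ in this order and uses the
first one in which $x$ fits. If there is none, it uses an empty bin.

\paragraph{Small items.}
A small item $y$ is always accepted; $W$ grows by $y$ and $K$ grows by $(1-r)y$.
The item is packed by the first applicable rule.
\begin{description}
\item[(S1)] If $y$ fits in a heavy bin, put it there.
\item[(S2)] If $a+y\le1/2$ or $W+y\ge\beta(h+1)$, put $y$ in $A$. If there is no
  active bin, an empty bin becomes active for this purpose.
\item[(S3)] If $g\ge1$, $p_1+y\le1/2$ and $\min\{a,p_1+y\}\le2/5$, put $y$ in
  $P_1$.
\item[(S4)] Otherwise, put $y$ in an empty bin and append this bin to the list of
  spare bins.
\end{description}
If after (S3) or (S4) the bin that received $y$ has a larger load than $A$, the
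two bins exchange roles: the former becomes active, and the latter takes its place
in the list.

\paragraph{The last bin.}
If, after an item is packed, exactly one bin is empty and $g\ge1$, then \ALG
enters the \emph{endgame} and stays in it. Items are accepted, and $W$ and $K$ are
updated, as before. However, an accepted item now goes to any non-empty bin in
which it fits, and to the empty bin only if there is no such bin. Roles are no
longer updated, so a run that enters the endgame counts as terminating with spare
bins.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gain on large items}\label{sec:large1}

This section uses only the acceptance rules. Let $x_1,x_2,\dots$ be the accepted
large items, and let $\tau_i$ be the threshold at the arrival of $x_i$. Let
$E=\sum_i(x_i-\tau_i)\ge0$. At termination, $K=\sum_i\tau_i+(1-r)W$, and so
\begin{equation}\label{eq:gain}
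  \ALG(\sigma)=\sum_i\tau_i+E+W=K+rW+E .
\end{equation}

\subsection{When CTA terminates with some empty bins}

\begin{lemma}\label{lem:empty}
If some bin is empty when \ALG terminates on $\sigma$, then
$\ALG(\sigma)\ge r\cdot\OPT(\sigma)$.
\end{lemma}

\begin{proof}
Let $\tau$ be the final threshold. \ALG has processed the whole input and its
threshold never decreases, so every rejected item is large and smaller than
$\tau$. If $\tau=1/2$, then nothing was rejected and we are done.

Otherwise, $\tau=K/c$. \OPT packs at most $n$ large items. Each of them is either
smaller than $\tau$ or is some $x_i\le\tau+(x_i-\tau_i)$. The small items of
$\sigma$ have total size $W$. Hence, $\OPT(\sigma)\le n\tau+E+W$. As $rn\tau=K$,
we obtain $r\cdot\OPT(\sigma)\le K+rE+rW$, which is at most $\ALG(\sigma)$
by~\eqref{eq:gain}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

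\section{Gain on small items}\label{sec:small}

We now study the packing rules. The statements in Sections~\ref{sec:active}
and~\ref{sec:spare} hold up to and including the moment at which the endgame
starts, and throughout the run if it never starts.

\subsection{The active bin and regular bins}\label{sec:active}

Rules (S3) and (S4) are reached only if $a+y>1/2$, so an active bin exists
whenever they are used. In (S3), we also have $p_1+y\le1/2$, and thus $p_1<a$.
Taking the exchange of roles into account, these rules act as follows:
\begin{equation}\label{eq:effect}
\begin{aligned}
  &\text{(S3):} && a\gets\max\{a,p_1+y\}, && p_1\gets\min\{a,p_1+y\};\\
  &\text{(S4):} && a\gets\max\{a,y\},     && p_{g+1}\gets\min\{a,y\}.
\end{aligned}
\end{equation}
In both cases, $a$ grows by an amount between $0$ and $y$. In (S3), $p_1$ grows.

\begin{lemma}\label{lem:active}
The following invariants hold.
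\begin{enumerate}
\item $W-a\ge\beta h$.
\item If an active bin exists, then every heavy bin has load greater than $1-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
A large item does not increase $a$, and a small item $y$ increases it by at most
$y$. Thus, $W-a$ never decreases. The number $h$ grows only when (S2) makes the
active bin heavy. This requires $W+y\ge\beta(h+1)$ and leaves $a=0$, so the first
invariant is preserved.

The second invariant holds when (S2) opens an active bin, because (S1) was not
applicable. From then on, as long as an active bin exists, $a$ does not decrease.
During this time, a new heavy bin can be created only by a large item that does
not fit in $A$, and such an item exceeds $1-a$.
\end{proof}

If (S3) or (S4) is applied to $y$, then $W+y<\beta(h+1)$ and $y$ fits in no heavy
bin. By Lemma~\ref{lem:active}, just before such a step,
\begin{equation}\label{eq:blocked}
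  1/2<a+y<\beta
  \qquad\text{and}\qquad
  \load(b)>1-\min\{a,y\}\ \text{ for every heavy bin } b .
\end{equation}

We call a heavy bin \emph{regular} if it was active when it received the item
that made it heavy. Every $S$-bin is regular. The other heavy bins are
\emph{irregular}; each of them received a large item while it was spare or empty.
Regular bins obey a bound familiar from the analysis of \FF~\cite{JDUGG74}.

\begin{lemma}\label{lem:regular}
If a regular bin $b'$ became heavy later than a bin $b$, then
$\load(b')>2(1-\load(b))$. In particular, at most one regular bin has load at
most $2/3$.
\end{lemma}

\begin{proof}
Consider the arrival of the item $z$ that makes $b'$ heavy. By
Lemma~\ref{lem:active}, $a>1-\load(b)$. Moreover, $z$ does not fit in $b$, either
because $z$ is large or because (S1) is not applicable. Thus,
$a+z>2(1-\load(b))$, and the inequality persists because loads only grow. If
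$\load(b)\le2/3$, it gives $\load(b')>2/3$.
\end{proof}

\subsection{Spare bins}\label{sec:spare}

The first spare bin may be almost empty. We show that every further spare bin
has a substantial load and is opened only when there are many $S$-bins.

\begin{lemma}\label{lem:second}
If \textnormal{(S4)} is applied to an item $y$ while $g\ge1$, then, just before
this step,
\[
  \min\{a,y\}>1-\beta
  \qquad\text{and}\qquad
  d\,(h+1)>\frac16+\sum_{i=2}^g p_i .
\]
\end{lemma}

\begin{proof}
Let $H$ be the total load of the $S$-bins, and let $V=H+a+p_1+y$. As (S2) is not
applicable,
\begin{equation}\label{eq:V}
  V+\sum_{i=2}^g p_i\le W+y<\beta(h+1).
\end{equation}
We claim that (i) some $S$-bin has load below $\beta$, and (ii) $V>2h/3+5/6$. The
first inequality of the lemma follows from (i) and~\eqref{eq:blocked}, and the
second from (ii) and~\eqref{eq:V}. As (S3) is not applicable, one of two cases
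occurs.
\begin{itemize}
\item $p_1+y>1/2$. Rule (S4) has been used before, so $W>1/2$
  by~\eqref{eq:blocked}. Also $W\ge a+p_1$. Hence,
  \[
    2(W+y)>1/2+(a+y)+(p_1+y)>3/2>2\beta,
  \]
  and~\eqref{eq:V} implies $h\ge1$. By Lemma~\ref{lem:active}, the active bin and
  the least loaded $S$-bin have total load above $1$. Therefore, $V>3/2+H'$,
  where $H'$ is the total load of the other $h-1$ $S$-bins. If (i) failed, we
  would get $V>3/2+\beta(h-1)>\beta(h+1)$, contradicting~\eqref{eq:V}.
  Lemma~\ref{lem:regular} gives $H'\ge2(h-1)/3$, which proves (ii).

\item $a>2/5$ and $p_1+y>2/5$. Now $V>H+4/5>H+\beta$, so~\eqref{eq:V} gives
  $H<\beta h$, which proves (i). By~\eqref{eq:blocked}, $y<5/7-2/5=11/35$, and
  thus $H\ge24h/35$. It follows that $24h/35+4/5<V<5(h+1)/7$, and so $h>3$.
  Consequently,
  \[
    V>\frac{2h}3+\frac{2h}{105}+\frac45>\frac{2h}3+\frac56 . \qedhere
  \]
\end{itemize}
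\end{proof}

\begin{lemma}\label{lem:spare}
Let $N$ be the number of non-empty bins. The following invariants hold.
\begin{enumerate}
\item If $g\ge1$, then $p_1\le2/5$. For $2\le i\le g$, we have
  $1/3-d<p_i<1/3+d/2$.
\item If $g\ge2$, then $2g-3<6d\,(N-2)$.
\item Every irregular bin has load greater than $\min\{2/3,1-p_i\}$ for each
  $i\in\{1,\dots,g\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:effect} and~\eqref{eq:blocked}, a spare bin added by (S4) has load
$\min\{a,y\}<\beta/2=1/3+d/2<2/5$. If the list was non-empty, then this load
exceeds $1-\beta=1/3-d$ by Lemma~\ref{lem:second}. Positions in the list never
increase, and (S3) changes only the first entry, keeping its load at most $2/5$.
This proves the first invariant.

As $N$ never decreases and $d\ge0$, it suffices to check the second invariant
right after (S4) has raised the number of spare bins to some $g\ge2$. Before this
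step, there were $g-1$ of them. Lemma~\ref{lem:second} and the first invariant
give $d(h+1)>1/6+(g-2)(1/3-d)$, that is, $6d(h+g-1)>2g-3$. Counting the $S$-bins,
the spare bins and the active bin, we get $N\ge h+g+1$, and the invariant follows.

For the third invariant, recall that (S3) only increases $p_1$. When (S4) adds a
spare bin, the required bound holds for all heavy bins by~\eqref{eq:blocked}. It
remains to consider a large item $x$ that creates an irregular bin. If $x$ goes
to $P_j$ with $j\ge2$, the resulting load exceeds $1/2+(1-\beta)>2/3$. If $x$ goes
to $P_1$ or to an empty bin, then it fits in none of the bins that remain spare,
so $x>1-p_i$ for each of them.
\end{proof}

\subsection{When CTA terminates without empty bins and with spare bins}

The second invariant of Lemma~\ref{lem:spare} is used through the following
inequality.

\begin{lemma}\label{lem:tech}
Let $g\ge2$ be an integer such that $2g-3<6d(n-3)$. Then $n\ge7g-4$, and for
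every $\mu\in[1/3-d,\,1/3+d/2]$,
\[
  2+(g-1)\,\mu+(n-g-3)\cdot\min\{2/3,1-\mu\}\;\ge\;(3n-2)/5 .
\]
\end{lemma}

\begin{lemma}\label{lem:with-spare}
If \ALG terminates on $\sigma$ with no empty bin and at least one spare bin, then
$\ALG(\sigma)\ge(3n-2)/5\ge c$.
\end{lemma}

\begin{proof}
The second inequality is part of Lemma~\ref{lem:cn}. For the first one, note that
$(3n-2)/5=2+(n-4)\cdot3/5$.

Suppose first that \ALG did not enter the endgame. Before the last packed item,
there was one empty bin, and hence no spare bin. Thus, this item was packed by
(S4). At the end, there are bins $A$ and $P_1$ with $a\ge p_1$, and $n-2\ge2$ heavy
bins. By~\eqref{eq:blocked}, each heavy bin has load above $1-p_1\ge3/5$. Pairing
$A$ and $P_1$ with one heavy bin each gives $\ALG(\sigma)\ge2+(n-4)\cdot3/5$.

Now suppose that \ALG entered the endgame, and consider the moment when it did.
At this moment, $N=n-1$ and $g\ge1$. If $g=1$, let $\mu=2/5$. Otherwise, let
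$\mu=\min\{p_2,\dots,p_g\}$; by Lemma~\ref{lem:spare}, the assumptions of
Lemma~\ref{lem:tech} then hold. Let $\lambda=\min\{2/3,1-\mu\}$. We split the bins
into three groups.
\begin{itemize}
\item The first group is $P_1$ and the empty bin. The item that eventually opens
  the empty bin does not fit in $P_1$, so these two bins end with total load
  above $1$.
\item The second group is $P_2,\dots,P_g$, of total load at least $(g-1)\mu$.
\item The third group consists of the remaining $n-g-1$ bins. There are at least
  two of them, because $n\ge4$ if $g=1$, and $n\ge7g-4$ otherwise. They are heavy,
  except possibly for the active bin. By Lemma~\ref{lem:active}, any two of them
  have total load above $1$. By Lemmas~\ref{lem:regular} and~\ref{lem:spare}, only
  the active bin and one regular bin can have load at most $\lambda$. Taking the
  two least loaded bins together, we see that the group has total load at least
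  $1+(n-g-3)\lambda$.
\end{itemize}
Hence, $\ALG(\sigma)\ge2+(g-1)\mu+(n-g-3)\lambda$. For $g=1$, this equals
$(3n-2)/5$. For $g\ge2$, it is at least $(3n-2)/5$ by Lemma~\ref{lem:tech}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Gain on large items revisited}\label{sec:large2}

Throughout this section, \ALG terminates on $\sigma$ with neither empty nor spare
bins. Then it never enters the endgame, and all bins end up heavy, except possibly
for the active one. Number the bins $b_1,\dots,b_n$ in the order in which they
become heavy, with the final active bin, if any, as $b_n$.

Recall that $k=\lceil c\rceil\le n-1$. We call $b_1,\dots,b_k$ \emph{early} and the
other bins \emph{late}. Let $T$ be the moment just after $b_k$ becomes heavy. For a
late bin $b$, let $\core(b)$ be the size of its large item if it has one, and its
final load otherwise. Let $X$ be the final total size of the small items in late
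$L$-bins. We define $u$ by
\begin{equation}\label{eq:u}
  k\,(1/2+u)=X+\sum_{j=1}^k\load(b_j),
\end{equation}
where the loads are final. Then $u\ge0$, some early bin has final load at most
$1/2+u$, and
\begin{equation}\label{eq:split}
  \ALG(\sigma)=k\,(1/2+u)+\sum_{j=k+1}^n\core(b_j).
\end{equation}

If \ALG received only large items matching its thresholds, its gain and its credit
at time $T$ would both be essentially $k/2$. We show that any shortage of credit is
matched by a surplus of gain.

\begin{lemma}\label{lem:credit}
The credit at time $T$ is at least $(1-2u)\cdot k/2$.
\end{lemma}

\begin{proof}
Consider the total load of the spare bins plus the total size of the small items
in those late bins that are currently $L$-bins. After time $T$, this sum never
decreases. Indeed, (S3) and (S4) increase it by~\eqref{eq:effect}, and a spare bin
that receives a large item becomes a late $L$-bin. The final value of the sum is
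$X$. Thus, $X$ is at least the total load of the spare bins at time $T$.

Let $W$, $a$, $h$ and $K$ denote the values at time $T$. At this time, the early
bins contain $k-h$ large items. The small items in early and spare bins have total
size $W-a$, which is at least $\beta h$ by Lemma~\ref{lem:active}. Therefore,
\[
  k\,(1/2+u)\ge\frac{k-h}2+\beta h
  \qquad\text{and}\qquad
  K\ge\frac{k-h}2+(1-r)\beta h .
\]
Adding these inequalities and using $(2-r)\beta=1$, we get $k(1/2+u)+K\ge k$.
\end{proof}

\begin{lemma}\label{lem:late}
We have $\core(b_n)\ge1/2-u$ and
\[
  \sum_{j=k+1}^{n-1}\core(b_j)\ge(1-2u)\sum_{j=k+1}^{n-1}t_j .
\]
\end{lemma}

\begin{proof}
Fix an early bin $b$ with final load at most $1/2+u$. If $b_n$ is heavy, then
$\core(b_n)>1/2$. Otherwise, $b_n$ is active, and
$\core(b_n)>1-\load(b)\ge1/2-u$ by Lemma~\ref{lem:active}.

Suppose that exactly $\ell$ of the bins $b_{k+1},\dots,b_{n-1}$ are $L$-bins. They
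hold the first $\ell$ large items accepted after time $T$. An accepted large item
has size at least $K/c$ and raises the credit from $K$ to at least $qK$, and the
credit never decreases. By Lemma~\ref{lem:credit} and~\eqref{eq:closed}, the $i$-th
of these items has size at least
\[
  q^{i-1}\cdot\frac{(1-2u)\,k}{2c}=(1-2u)\,t_{k+i}.
\]
This accounts for the terms with $j\le k+\ell$.

The other $n-1-k-\ell$ bins are $S$-bins that became heavy after $b$. By
Lemma~\ref{lem:regular}, each of them has load at least $\max\{0,1-2u\}$. As
$0<t_j<1$, this is at least $(1-2u)\,t_j$ for every $j\le n-1$, which accounts for
the remaining terms.
\end{proof}

\subsection{When CTA terminates without empty bins and without spare bins}

\begin{lemma}\label{lem:no-spare}
If \ALG terminates on $\sigma$ with neither empty nor spare bins, then
$\ALG(\sigma)\ge c$.
\end{lemma}

\begin{proof}
By~\eqref{eq:cn} and~\eqref{eq:closed},
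$\sum_{j=k+1}^{n-1}t_j=F_{n-1}-F_k=c-1/2-k/2$. Substituting the bounds of
Lemma~\ref{lem:late} into~\eqref{eq:split}, we obtain
\begin{align*}
  \ALG(\sigma)
  &\ge k\Big(\frac12+u\Big)+(1-2u)\Big(c-\frac12-\frac k2\Big)+\frac12-u\\
  &=c+2u\,(k-c)\;\ge\;c . \qedhere
\end{align*}
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Competitive ratio of CTA}\label{sec:final}

\begin{theorem}\label{thm:main}
For every $n\ge2$, the best competitive ratio of a deterministic algorithm for the
proportional online multiple knapsack problem with $n$ bins is exactly
$r_n=c_n/n$. It is attained by \FF for $n\le4$ and by \ALG for $n\ge4$. Moreover,
\[
  R-1/(2n)<r_n\le R-1/(2n)+O(1/n^2).
\]
\end{theorem}

\begin{proof}
Let $n\ge4$ and fix an input $\sigma$. If \ALG leaves a bin empty, then
$\ALG(\sigma)\ge r_n\cdot\OPT(\sigma)$ by Lemma~\ref{lem:empty}. Otherwise,
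Lemma~\ref{lem:with-spare} or Lemma~\ref{lem:no-spare} gives
$\ALG(\sigma)\ge c_n\ge r_n\cdot\OPT(\sigma)$.

For $n\le4$, we have $r_n=1/2$, which \FF achieves~\cite{CJS16}: if it rejects an
item, then all bins are non-empty and any two have total load above $1$, so its
gain exceeds $n/2$.

By Theorem~\ref{thm:det} in Appendix~\ref{sec:upper}, no deterministic algorithm
does better. The estimates of $r_n$ come from Lemma~\ref{lem:cn}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proofs of Lemmas~\ref{lem:cn} and~\ref{lem:tech}}\label{sec:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cn}]
For $n\le4$ and $c=n/2$, we have $n-1\le\lceil c\rceil$. Thus,
$F_{n-1}(c)=(n-1)/2$, and so $c_n=n/2$. For $n=5$ and $c\in(2,3]$,
equation~\eqref{eq:cn} reads $\frac32(1+1/c)+\frac12=c$. Hence,
$c_5=1+\sqrt{10}/2\in(2.5,2.6)$. For $n\ge6$, we have $Rn-1/2>n/2$, so the rest of
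Property~1 follows from Property~3.

\medskip\noindent\textbf{Property 2.}
The cases $n=4$ and $n=5$ were settled above. Let $n\ge6$, $c=(3n-2)/5$ and
$z=c+2/5=3n/5$. As $F_{n-1}$ is non-increasing, it suffices to show that
$F_{n-1}(c)\le c-1/2=0.6n-0.9$. Since $z\ge2$,
\[
  q=1+\frac1{z-2/5}\le1+\frac1z+\frac1{2z^2}\le\e^{1/z}.
\]
Furthermore, $k\le n-1$ and $k\le z\,\e^{k/z-1}$. By~\eqref{eq:closed},
\[
  F_{n-1}(c)=\frac k2\,q^{n-1-k}\le\frac z2\,\e^{(n-1)/z-1}
  =0.3\,\e^{2/3}\,n\,\e^{-5/(3n)} .
\]
Using $0.3\,\e^{2/3}<0.585$ and $\e^{-s}\le1-s+s^2/2$ for $s\ge0$, we bound the last
expression by $0.585n-0.975+0.8125/n$. For $n\ge6$, this is at most $0.6n-0.9$.

\medskip\noindent\textbf{Property 3.}
For $n\le3$, we have $Rn-1/2<n/2=c_n$. Let $n\ge4$ and $c=c_n$. Note that $c\ge n/2$,
as all $t_j$ are at least $1/2$. By Property~2, $c\le k\le n-1$,
so~\eqref{eq:cn} becomes $2c-1=k\,q^{n-1-k}$. Taking logarithms,
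\begin{equation}\label{eq:log}
  (n-1-c)\ln q=\ln2+\ln\Big(1-\frac1{2c}\Big)-\eta,
\end{equation}
where $\eta=\ln(1+s/c)-s\ln(1+1/c)$ and $s=k-c\in[0,1)$. Concavity of the logarithm
gives $\eta\ge0$, and its Taylor expansion gives $\eta=O(1/c^2)$.

We have $\ln q\ge1/(c+1/2)$ and $\ln(1-1/(2c))<-1/(2c+1)$. Thus,~\eqref{eq:log}
implies
\[
  n-1-c<(c+1/2)\ln2-1/2,
\]
which is equivalent to $c>Rn-1/2$. On the other hand, $1/\ln q=c+1/2+O(1/c)$, and
the right-hand side of~\eqref{eq:log} is $\ln2-1/(2c)+O(1/c^2)$. Hence,
$n-1-c=(c+1/2)\ln2-1/2+O(1/c)$, that is, $c=Rn-1/2+O(1/n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tech}]
By the assumption and~\eqref{eq:params},
\[
  1\le2g-3<\frac{2(n-3)(n-4)}{7n+2}.
\]
The fraction is less than $1$ for $4\le n\le9$, so $n\ge10$. For such $n$, it is less
than $(2n-11)/7$, because $(2n-11)(7n+2)-14(n-3)(n-4)=25n-190>0$. Therefore,
$n>7g-5$, that is, $n\ge7g-4$.

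Let $G(\mu)$ be the left-hand side of the inequality in the lemma. Then
$G(1/3)=(2n-g-1)/3$. The slope of $G$ is $g-1$ for $\mu<1/3$, and $-(n-2g-2)$ for
$\mu>1/3$. As $n\ge7g-4\ge4g$, we have $n-2g-2\ge2(g-1)$. Hence, on the whole interval
$[1/3-d,1/3+d/2]$, it holds that $G(\mu)\ge G(1/3)-d(n-2g-2)/2$, and so
\[
  G(\mu)-\frac{3n-2}5\;\ge\;\frac{n-5g+1}{15}-\frac d2\,(n-2g-2).
\]
The right-hand side decreases with $g$, since $d<1/3$. Substituting $g=(n+4)/7$ and
then the upper bound on $d$ from~\eqref{eq:params}, we find that it is at least
\[
  \frac{2n-13}{105}-\frac{(n-4)(5n-22)}{42\,(7n+2)}
  =\frac{3n^2+36n-492}{210\,(7n+2)},
\]
which is positive for $n\ge10$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\appendix

\section{Pseudocode of CTA}

The listing below restates the rules of Section~\ref{sec:alg} for one item $x$.

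\medskip
\begin{algorithmic}[0]
\State $\tau\gets\max\{1/2,K/c\}$
\If{$x\le1/2$} $K\gets K+(1-r)x$
\ElsIf{$x\ge\tau$} $K\gets K+\tau$
\Else\ reject $x$ and \textbf{return}
\EndIf
\Statex
\If{the endgame has started}
  \State put $x$ in a non-empty bin if possible, and otherwise in the empty bin
\ElsIf{$x>1/2$}
  \State put $x$ in the first of $A,P_g,\dots,P_1$ with enough room, or else in an empty bin
\ElsIf{$x$ fits in a heavy bin}
  \State put $x$ there \Comment{(S1)}
\ElsIf{$a+x\le1/2$ or $W+x\ge\beta(h+1)$}
  \State put $x$ in $A$, opening it if necessary \Comment{(S2)}
\Else
  \If{$g\ge1$, $p_1+x\le1/2$ and $\min\{a,p_1+x\}\le2/5$}
    \State $b\gets P_1$ \Comment{(S3)}
  \Else
    \State $b\gets$ an empty bin, appended to the list of spare bins \Comment{(S4)}
  \EndIf
  \State put $x$ in $b$; if $\load(b)>a$, exchange the roles of $b$ and $A$
\EndIf
\Statex
\If{$x\le1/2$} $W\gets W+x$
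\EndIf
\If{the endgame has not started}
  \State if a bin became heavy, make it an $L$-bin or an $S$-bin
  \State if exactly one bin is empty and $g\ge1$, start the endgame
\EndIf
\If{no bin is empty} terminate
\EndIf
\end{algorithmic}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Upper bounds}\label{sec:upper}

The adversaries of~\cite{CJS16,BPP20} present large items in phases of increasing
size. Our two general bounds follow this pattern and add items of size exactly
$1/2$.

\subsection{Upper bound for deterministic algorithms}

\begin{theorem}\label{thm:det}
For $n\ge2$, no deterministic algorithm has a competitive ratio greater than $r_n$.
\end{theorem}

\begin{proof}
Fix a deterministic algorithm \DET and let $c=c_n$. Choose $\epsilon>0$ such that
$t_j+\epsilon\le1$ for all $j\le n-1$. In phase $j\le n-1$, the adversary offers up to
$n$ items of size $t_j+\epsilon$. In phase $n$, it offers up to $2n$ items of size
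$1/2$. A phase ends as soon as \DET accepts an item. If \DET rejects all items of a
phase, the input ends. If it accepts an item in each of the $n$ phases, then $n$ items
of size $1$ follow.

If the input ends in phase $j\le n-1$, then \DET gains at most
$F_{j-1}+n\epsilon\le c\,t_j+n\epsilon$, while \OPT gains at least $n\,t_j$. The ratio
is at most $c/n+2\epsilon$.

Otherwise, \OPT gains $n$, using either $2n$ items of size $1/2$ or $n$ items of size
$1$. \DET holds $n-1$ large items and at most one item of size $1/2$. No two of them
share a bin, so if items of size $1$ arrive, \DET has no room for them. Its gain is at
most $F_{n-1}+1/2+n\epsilon=c+n\epsilon$, and the ratio is at most $c/n+\epsilon$.
Letting $\epsilon$ tend to $0$ completes the proof.
\end{proof}

\subsection{Upper bound for randomized algorithms}

\begin{theorem}\label{thm:rand}
For every $n\ge1$, no randomized algorithm has a competitive ratio greater than
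$R-1/(100n)$.
\end{theorem}

\begin{proof}
Fix an integer $M\ge1$, and let $s_i=1/2+i/(6M)$ for $1\le i\le3M$. Note that
$s_M=2/3$ and $s_{3M}=1$. Draw $J\in\{1,\dots,3M\}$ so that $\Pr[J\ge i]=s_1/s_i$.
Independently, toss a coin that shows heads with probability $1/3$. The input consists
of phases $1,\dots,J$, and phase $i$ contains $n$ items of size $s_i$. Phase $M$ ends
with one additional item of size $1/2$, followed on heads by a second one.

Fix a deterministic algorithm. For each outcome of the coin, the input is a prefix of
the sequence obtained for $J=3M$. These two sequences have a common part that ends
with the first item of size $1/2$. A large item of the input fits with no other item.
We show that the expected final load of every bin $b$ is at most $s_1$, by considering
what $b$ receives when the algorithm is run on the common part.
\begin{itemize}
\item If it receives a large item in phase $i$, its expected load is
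  $s_i\cdot\Pr[J\ge i]=s_1$.
\item If it receives the first item of size $1/2$, its expected load is at most
  $(1/2+1/6)\cdot\Pr[J\ge M]=s_1$.
\item If it receives nothing, we condition on the coin. On the corresponding full
  sequence, $b$ receives at most one item. If this happens in phase $i$, the item has
  size at most $s_i$, and the conditional expected load is at most
  $s_i\cdot\Pr[J\ge i]=s_1$.
\end{itemize}
Thus, every deterministic algorithm, and by averaging every randomized one, has
expected gain at most $ns_1$. This tends to $n/2$ as $M\to\infty$.

\OPT always gains at least $ns_J$. If $J\ge M$ and the coin shows heads, it gains a
further $1-s_J$ by filling one bin with the two items of size $1/2$. As $M\to\infty$,
the distribution of $s_J$ converges to the one with density $1/(2x^2)$ on $(1/2,1)$ and
mass $1/2$ at $1$. Our lower bound on the expected gain of \OPT therefore tends to
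\[
  n\cdot\frac{1+\ln2}2+\frac13\int_{2/3}^1\frac{1-x}{2x^2}\,\mathrm{d}x
  =\frac{n/R+\gamma}2,
  \qquad\text{where }\gamma=\frac{1/2-\ln(3/2)}3\approx0.03151 .
\]
The competitive ratio is at most the ratio of the expected gains, and hence at most
\[
  \frac n{n/R+\gamma}=R-\frac{R^2\gamma}{n+R\gamma}
  <R-\frac{0.0109}{1.02\,n}<R-\frac1{100n}. \qedhere
\]
\end{proof}

\subsection{Upper bound for RTA}

For the comparison in the introduction, we need one property of \RTA~\cite{BPP20}. On
an input of large items, when it holds $j<n$ items, it accepts the next one exactly if
its size is at least $f((j+1)/n)$, where
$f(x)=\max\{1/2,(2\e)^{x-1}\}=\frac12\max\{1,\e^{x/R-1}\}$.

\begin{lemma}\label{lem:rta}
For $n\ge2$, the competitive ratio of \RTA is at most $R\,\e^{-1/(Rn)}$, which is less
than $r_n$.
\end{lemma}

\begin{proof}
Let $j=\lfloor Rn\rfloor$. Present $j$ items of size slightly above $1/2$, and then $n$
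large items of size slightly below $f((j+1)/n)>1/2$. \RTA accepts only the first $j$
items. Using $s\le\e^{s-1}$ for $s=j/(Rn)$, we see that its ratio is at most
\[
  \frac{j/2}{n\,f((j+1)/n)}=\frac jn\,\e^{1-(j+1)/(Rn)}\le R\,\e^{-1/(Rn)} .
\]
Since $Rn>1$, we have $R\,\e^{-1/(Rn)}\le R-1/n+1/(2Rn^2)<R-1/(2n)<r_n$.
\end{proof}

\end{document}
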